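\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BK}{\mathbb K}
\newcommand{\BL}{\mathbb L}
\newcommand{\BH}{\mathbb H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\I}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ktac}{\BK^{\mathrm{tac}}_{\beta,\rho}}
\DeclareMathOperator{\Res}{Res}

\title{A Direct Route from Double Aztec Diamonds\\ to the Tacnode GUE-minor Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler, Chhita, Johansson and van Moerbeke showed that random domino tilings of two large Aztec diamonds with a fixed overlap are described, near the overlap, by the tacnode GUE-minor process. We give a short proof of their theorem, covering both the limit of the correlation kernel and the weak convergence of the particles. The only facts on tilings that we quote are the theorems of Kasteleyn and Kenyon. We invert the Kasteleyn matrix directly. A contour integral solves the equations in the interior, two of the three boundary conditions hold by Cauchy's theorem, and the third is exactly the resolvent equation that appears in the kernel. The companion theorem on the thinned $\BK$-process follows in a few more lines.
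\end{abstract}

\tableofcontents

\section{Introduction and main results}

A random domino tiling of a large Aztec diamond \cite{EKLP} is frozen outside an inscribed circle \cite{JPS}. Where the circle touches the boundary, the tiling is encoded by interlacing particles, and these converge to the eigenvalues of the minors of a GUE matrix \cite{JN,OR}.

The double Aztec diamond, made of two overlapping diamonds of size $n$, was introduced in \cite{AJvM}. In \cite{ACJvM}, Adler, Chhita, Johansson and van Moerbeke let $n\to\infty$ with the overlap $\rho$ fixed. They proved that the so-called $\BL$-particles converge to a new determinantal process, the tacnode GUE-minor process.

Their proof starts from the kernel of a second family, the $\BK$-particles. That kernel is obtained in \cite{AJvM} from non-intersecting paths, the Eynard--Mehta theorem, the inversion of a Toeplitz matrix of size $n-\rho+1$ and a duality. The inverse Kasteleyn matrix is then guessed from it and checked in five cases with the help of computer algebra, and a further computation gives the $\BL$-kernel. The later treatment of the more general skew-Aztec rectangles \cite{AJvM2} also passes through paths, Toeplitz matrices and duality. The description of the limit by coupled GUE matrices \cite{AvM} builds on \cite{ACJvM}. For other modified Aztec domains, kernels have recently been expressed through Riemann--Hilbert problems \cite{CG}.

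In this paper the whole derivation of the finite kernels, including the part imported from \cite{AJvM}, is replaced by the direct arguments of Sections \ref{s:inv} and \ref{s:ker}. They use only Cauchy's theorem and two linear identities. We also prove that the resolvent in the limiting kernel exists for every real $\beta$, and we give the details of the weak convergence. Neither point is spelled out in the arXiv version of \cite{ACJvM}, to which our references point.

Several ideas are borrowed. Writing an inverse Kasteleyn matrix as a contour integral of discrete exponential functions is due to Kenyon \cite{Ken02}. Formulas of this kind are verified directly for a single Aztec diamond in \cite{CJY,BdT}; see \cite{BBG} for a larger class of graphs. The form of our answer was read off from the kernels of \cite{AJvM,ACJvM}, and the change of variables and tail bound in Section \ref{s:lim} follow \cite[Section 5]{ACJvM}. What we add is the observation that the resolvent in those kernels just expresses the boundary condition on one side of the domain. This is what makes the paths and the Toeplitz matrices unnecessary.

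Section \ref{s:for} gives the finite kernels and the inverse Kasteleyn matrix. Section \ref{s:res} treats the limiting resolvent and Section \ref{s:lim} the scaling limit. The formulas of Section \ref{s:for} are proved in the last two sections.

\subsection{Domino tilings of the double Aztec diamond}\label{s:dom}

Let $0\le\rho\le n$; no assumption on the parity of $n-\rho$ is needed. We use the diagonal coordinates $(\xi,\eta)$ of \cite{ACJvM}, and label the centres of the black and white squares by pairs of integers:
\[
b(u,j)=(2n-2u,\,2j-1),\qquad w(u,j)=(2n-2u+1,\,2j).
\]
The double Aztec diamond of size $n$ and overlap $\rho$ consists of the squares
\begin{equation}\label{domain}
\begin{aligned}
b(u,j):&\quad \rho-n\le u\le n,\ \ 1\le j\le n, &&\text{or}\quad \rho-n\le u<\rho,\ \ j=0,\\
w(u,j):&\quad \rho-n\le u\le n,\ \ 0\le j<n, &&\text{or}\quad 1\le u\le n,\ \ j=n.
\end{aligned}
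\end{equation}
The square $w(u,j)$ forms a horizontal domino with $b(u,j)$ or $b(u-1,j+1)$, and a vertical domino with $b(u,j+1)$ or $b(u-1,j)$. The region has no holes. It has at least one tiling: pair $w(u,j)$ with $b(u-1,j+1)$ if $\rho\le u+j\le n$, and with $b(u,j)$ otherwise.

Horizontal dominos have weight $1$ and vertical ones weight $a>0$. A tiling is chosen with probability proportional to the product of the weights of its dominos.

\subsection{The point processes $\BL$ and $\BK$}

A black square $b(u,j)$ carries an \emph{$\BL$-particle} if its domino points towards increasing $\xi$, that is, if it is paired with $w(u,j)$ or $w(u,j-1)$. It carries a \emph{$\BK$-particle} if its domino points towards increasing $\eta$, that is, if it is paired with $w(u,j)$ or $w(u+1,j)$.

Call a black square of the region \emph{inner} if $0<j<n$ and $u<n$. All four neighbours of such a square lie in the region. Only inner squares are seen in the scaling limit.

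\begin{theorem}[\cite{AJvM,ACJvM}]\label{t:det}
On the inner squares, the $\BL$-particles and the $\BK$-particles form determinantal point processes, with the kernels $\BL_{n,\rho}$ and $\BK_{n,\rho}$ given in \eqref{Lker} and \eqref{Kker}.
\end{theorem}

\subsection{The limiting kernel and the main theorem}

If $f$ is meromorphic at $0$, let $f_-$ be its principal part at $0$, and put $f_+=f-f_-$. For $\omega$ outside a small circle $\Gamma_0$ about $0$,
\begin{equation}\label{cauchy}
f_-(\omega)=\frac1{2\pi\I}\oint_{\Gamma_0}\frac{f(\zeta)\,d\zeta}{\omega-\zeta}.
\end{equation}
Let $L$ be the line $1+\I\BR$, oriented upwards. We abbreviate $\frac1{2\pi\I}\int_Lf(\zeta)\,d\zeta$ to $\int_Lf$, and write $\langle f,g\rangle=\sum_{\kappa\ge-\rho}f(\kappa)g(\kappa)$.

Fix $\beta\in\BR$ and put $E_y(\zeta)=e^{-\zeta^2+2(\beta-y)\zeta}$. For $\kappa,\lambda\ge-\rho$, $u\in\BZ$ and $y\in\BR$, define
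\begin{equation}\label{KAB}
\begin{aligned}
\mathcal K(\lambda,\kappa)&=\int_L\frac{(\zeta^\kappa E_0^2)_-}{\zeta^{\lambda+1}E_0^2},\\
\mathcal A_{u,y}(\lambda)&=\int_L\frac{\zeta^{-u-\lambda-1}}{E_{-y}}-\int_L\frac{(\zeta^{-u}E_y)_-}{\zeta^{\lambda+1}E_0^2},\\
\mathcal B_{u,y}(\kappa)&=\Res_0\bigl(\zeta^{u+\kappa}E_{-y}\bigr)-\int_L\frac{\zeta^u(\zeta^\kappa E_0^2)_-}{E_y}.
\end{aligned}
\end{equation}
For $m\ge1$ let $\BH^m(y)=\frac{y^{m-1}}{(m-1)!}(\one_{y>0}+\frac12\one_{y=0})$. The \emph{tacnode GUE-minor kernel} is
\begin{equation}\label{tac}
\begin{aligned}
\Ktac(u_1,y_1;u_2,y_2)={}&-\one_{u_1>u_2}2^{u_1-u_2}\BH^{u_1-u_2}(y_2-y_1)+2\int_L\frac{\zeta^{u_2}(\zeta^{-u_1}E_{y_1})_-}{E_{y_2}}\\
&+2\bigl\langle(I-\mathcal K)^{-1}\mathcal A_{u_1,y_1},\mathcal B_{u_2,y_2}\bigr\rangle .
\end{aligned}
\end{equation}
Inserting \eqref{cauchy} gives the double integrals by which the kernel is defined in \cite{ACJvM}. In the notation used there, the first line of \eqref{tac} is $\BK^{\rm minor}(u_1,\beta-y_1;u_2,\beta-y_2)$, and the functions \eqref{KAB} are $\mathcal K^\beta$, $\mathcal A_u^{\beta,y-\beta}$ and $\mathcal B_u^{\beta,y-\beta}$. We show in Section \ref{s:res} that the second line is well defined.

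The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.4]{ACJvM}}]\label{t:main}
Fix $\rho\ge0$ and $\beta\in\BR$. Let $n=2t+\epsilon$ with $\epsilon\in\{0,1\}$, and let $a=1-\beta/\sqrt{n/2}$. For $u_i\in\BZ$ and $y_i\in\BR$ put $j_i=t+[y_i\sqrt t]$ and
\[
b_i=b(u_i,j_i)=(\xi_i,\eta_i)=\bigl(4t+2\epsilon-2u_i,\ 2t+2[y_i\sqrt t]-1\bigr).
\]
Then
\begin{equation}\label{limL}
\lim_{n\to\infty}(-a)^{\frac{\eta_1-\eta_2}2}(-\sqrt t)^{\frac{\xi_1-\xi_2}2}\sqrt t\;\BL_{n,\rho}(b_1,b_2)=\Ktac(u_1,y_1;u_2,y_2).
\end{equation}
Moreover the $\BL$-particles, rescaled by $b(u,j)\mapsto(u,(j-t)/\sqrt t)$, converge weakly to the determinantal point process on $\BZ\times\BR$ with kernel $\Ktac$.
\end{theorem}

The same proof gives the companion result.

\begin{theorem}[{\cite[Theorem 1.5]{ACJvM}}]\label{t:K}
With the same scaling, and with the value $\BH^1(0)=\frac12$ replaced by $0$,
\begin{equation}\label{limK}
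\lim_{n\to\infty}2(-a)^{j_2-j_1}(-\sqrt t)^{u_1-u_2}\,\BK_{n,\rho}(b_1,b_2)=\Ktac(u_2+1,y_2;u_1,y_1).
\end{equation}
If each $\BK$-particle is kept independently with probability $2/\sqrt t$, the rescaled surviving particles converge weakly to the determinantal point process with this kernel.
\end{theorem}

\section{The finite kernels, via Kasteleyn}\label{s:for}

\subsection{The kernels of the two particle processes}\label{s:fin}

Put
\[
p=1+az,\qquad q=z-a,\qquad P=p^nq^{n+1}.
\]
To the squares $b(u,j)$ and $w(u,j)$ we attach, respectively, the functions
\[
\phi_{u,j}=z^up^{-j}q^{j-n-1},\qquad \psi_{u,j}=z^{-u}p^jq^{n-j}.
\]
We write $\oint f$ for $\frac1{2\pi\I}\oint f(z)\,dz$, taken along a positively oriented contour that surrounds $0$ and $a$ but not $-1/a$. All our integrands are rational, with poles only at these three points. So $\oint f=0$ in each of the following cases:
\begin{itemize}
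\item[(in)] $f$ is regular at $0$ and at $a$;
\item[(out)] $f$ is regular at $-1/a$ and is $O(z^{-2})$ at infinity.
\end{itemize}

For a Laurent polynomial $\psi$, for $\phi=\phi_{u,j}$ with $j\ge0$, and for $\kappa,\lambda\ge-\rho$, define
\[
\sK(\lambda,\kappa)=\oint\frac{(z^\kappa P)_-}{z^{\lambda+1}P},\qquad
\sA_\psi(\lambda)=\oint\frac{\psi_+}{z^{\lambda+1}P},\qquad
\sB_\phi(\kappa)=\oint(z^\kappa P)_+\,\phi,
\]
and
\begin{equation}\label{T}
\sT(\psi,\phi)=\oint\psi_-\,\phi+\bigl\langle(I-\sK)^{-1}\sA_\psi,\sB_\phi\bigr\rangle .
\end{equation}
This involves only finite linear algebra. Indeed, since $P$ is a polynomial and $P\phi_{u,j}=z^up^{n-j}q^j$,
\begin{equation}\label{finite}
\sK(\lambda,\kappa)=0\ \text{ for }\kappa\ge0,\qquad \sB_\phi(\kappa)=0\ \text{ for }\kappa\ge\max(0,-u).
\end{equation}
Thus $I-\sK$ acts on arbitrary sequences $(c_\kappa)_{\kappa\ge-\rho}$. The equation $(I-\sK)c=\sA_\psi$ consists of a $\rho\times\rho$ system for $c_{-\rho},\dots,c_{-1}$, followed by the explicit formulas $c_\lambda=\sA_\psi(\lambda)+\sum_{\kappa<0}\sK(\lambda,\kappa)c_\kappa$ for $\lambda\ge0$. In particular $I-\sK$ is invertible as soon as it is injective, and we prove injectivity in Section \ref{s:inv}.

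For inner squares $b_1=b(u_1,j_1)$ and $b_2=b(u_2,j_2)$, put
\[
\chi=z^{-u_1}p^{j_1-1}q^{n-j_1},\qquad \chi^*=z^{-u_1-1}p^{j_1}q^{n+1-j_1},\qquad \phi=\phi_{u_2,j_2}.
\]
The two kernels are
\begin{align}
\BL_{n,\rho}(b_1,b_2)&=(1+a^2)\Bigl(\sT(\chi,\phi)-\one_{u_2<u_1}\oint\chi\phi\Bigr),\label{Lker}\\
\BK_{n,\rho}(b_2,b_1)&=\sT(\chi^*,\phi)-\one_{j_1<j_2}\oint\chi^*\phi.\label{Kker}
\end{align}

These are exactly the kernels of \cite[Section 2.1]{ACJvM}. By \eqref{cauchy}, with $k=\kappa+n+1$ and $l=\lambda+n+1$, the ingredients of the $\BL$-kernel given there are
\begin{gather*}
\BL^{(0)}_n=\oint\chi_-\phi-\one_{u_2<u_1}\oint\chi\phi,\qquad K_n(l,k)=(-1)^{k+l}\sK(\lambda,\kappa),\\
A_{\xi_1,\eta_1}(k)=(-1)^{k+1}\sA_\chi(\kappa),\qquad B_{\xi_2,\eta_2}(k)=(-1)^k\sB_\phi(\kappa).
\end{gather*}
The same substitution identifies \eqref{Kker}, the square $b(u,j)$ being written there as $(2r,x)=(2j,\,u+j-\frac{n+\rho}2)$.

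\subsection{The Kasteleyn matrix and its inverse}

We quote one result on dimers.

\begin{theorem}[Kasteleyn \cite{Kas}, Kenyon \cite{Ken97}]\label{t:KK}
Let $G$ be a finite planar bipartite graph with positive edge weights, with as many black as white vertices, and with quadrilateral bounded faces. Let $D(b,w)$ be the weight of the edge $bw$ times a sign, and $0$ if there is no such edge. Suppose that the signs around each bounded face have product $-1$. Then $|\det D|$ is the total weight of the perfect matchings of $G$. If it is nonzero, the probability that a random matching contains the distinct edges $b_1w_1,\dots,b_kw_k$ is
\[
\det\bigl(D(b_r,w_r)\,D^{-1}(w_r,b_s)\bigr)_{r,s=1}^k .
\]
\end{theorem}

Take for $G$ the adjacency graph of the squares \eqref{domain}. We define $D$ by its action on a row vector $g(u,j)=g(b(u,j))$:
\begin{equation}\label{D}
(gD)(w(u,j))=\bigl[g(u,j)-a\,g(u,j+1)\bigr]-\bigl[a\,g(u-1,j)+g(u-1,j+1)\bigr],
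\end{equation}
where black squares outside the region are omitted. Each bounded face has one edge of each of the four types, hence three minus signs. So Theorem \ref{t:KK} applies, and $D$ is invertible because the region has a tiling.

\begin{theorem}\label{t:inv}
The operator $I-\sK$ is invertible, and for all squares $w(v,i)$ and $b(u,j)$ of the region,
\begin{equation}\label{Dinv}
D^{-1}\bigl(w(v,i),b(u,j)\bigr)=\sT(\psi_{v,i},\phi_{u,j})-\one_{u<v}\oint\psi_{v,i}\,\phi_{u,j}.
\end{equation}
\end{theorem}

This is proved in Section \ref{s:inv}, and Theorem \ref{t:det} is deduced from it in Section \ref{s:ker}.

\section{The tacnode GUE-minor kernel and its resolvent}\label{s:res}

As in \eqref{finite}, $\mathcal K(\lambda,\kappa)=0$ for $\kappa\ge0$ and $\mathcal B_{u,y}(\kappa)=0$ for $\kappa\ge\max(0,-u)$. So the next lemma shows that \eqref{tac} is well defined. For a probabilistic interpretation of the determinant of this matrix, see \cite{AvM}.

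\begin{lemma}\label{l:res}
For every $\beta\in\BR$, the matrix $\bigl(\delta_{\lambda\kappa}-\mathcal K(\lambda,\kappa)\bigr)_{-\rho\le\lambda,\kappa<0}$ is invertible.
\end{lemma}

\begin{proof}
Let $c$ be a null vector, and put $Q=\sum_{\kappa=-\rho}^{-1}c_\kappa\zeta^\kappa$ and $R=(E_0^2Q)_-$. For $0\le k<\rho$,
\[
\int_L\frac{\zeta^kR}{E_0^2}=(\mathcal Kc)_{-k-1}=c_{-k-1}=\Res_0\frac{\zeta^kR}{E_0^2},
\]
the last equality because $R/E_0^2-Q$ is regular at $0$. Moving $L$ across the origin to $L'=-1+\I\BR$, we get $\int_{L'}\zeta^kR/E_0^2=0$.

Since $R$ is a combination of $\zeta^{-1},\dots,\zeta^{-\rho}$, on $L'$ we can write $R(\zeta)=\int_0^\infty r(x)e^{x\zeta}dx$ with a polynomial $r$ of degree less than $\rho$. By Fubini's theorem,
\[
\int_0^\infty r(x)\gamma^{(k)}(x)\,dx=0\quad(0\le k<\rho),\qquad\text{where}\quad
\gamma(x)=\int_{L'}\frac{e^{x\zeta}}{E_0^2}=\frac{e^{-(x-4\beta)^2/8}}{\sqrt{8\pi}}.
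\]
Now $\gamma^{(k)}/\gamma$ is a polynomial of degree exactly $k$. A linear combination of these identities therefore gives $\int_0^\infty|r|^2\gamma\,dx=0$. Hence $R=0$, so $Q$ is regular at $0$, and $c=0$.
\end{proof}

\section{Scaling limit of the two processes}\label{s:lim}

Put $z=\sigma\zeta$ with $\sigma=-1/\sqrt t$. Then $p=\tp$ and $q=-a\tq$, where
\[
\tp=1-\frac{a\zeta}{\sqrt t},\qquad \tq=1+\frac{\zeta}{a\sqrt t}.
\]
A tilde on an object of Section \ref{s:fin} means that $(z,p,q)$ is replaced by $(\zeta,\tp,\tq)$ in its definition. The contour of $\oint$ now surrounds $0$ and $-a\sqrt t$, but not $\sqrt t/a$.

\begin{lemma}\label{l:lim}
Let $\alpha\in\{0,1,2\}$, and let $k=\alpha t+y\sqrt t+O(1)$ and $l=\alpha t-y\sqrt t+O(1)$ be integers. The following limits hold uniformly for bounded $y$.
\begin{itemize}
\item[\rm(i)] $\tp^k\tq^l\to E_0^\alpha e^{-2y\zeta}$, uniformly for bounded $\zeta$.
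\item[\rm(ii)] Let $\alpha\ge1$, and let $R_n\to R$ be Laurent polynomials with exponents in a fixed finite range. Then
\[
\oint\frac{R_n}{\tp^k\tq^l}\longrightarrow\int_L\frac{R}{E_0^\alpha e^{-2y\zeta}}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\tp\tq=1+\bigl((a^{-1}-a)\sqrt t\,\zeta-\zeta^2\bigr)/t$ and $(a^{-1}-a)\sqrt t\to2\beta$, so $(\tp\tq)^t\to E_0$. Also $\sqrt t\log(\tp/\tq)\to-2\zeta$ and $\tp,\tq\to1$. This proves (i).

In (ii), for large $t$ the integrand is $O(\zeta^{-2})$, so the contour can be opened into $L$. For large $t$ and all real $s$,
\[
|\tp(1+\I s)|^2=\tp(1)^2+\frac{a^2s^2}t\ge\tp(1)^2\Bigl(1+\frac{s^2}{2t}\Bigr),
\]
and the same inequality holds for $\tq$. Moreover $k,l\ge0$ and $k+l\ge t$. Hence, for any fixed $N$ and all large $t$,
\[
\bigl|\tp^k\tq^l(1+\I s)\bigr|\ge\tp^k\tq^l(1)\Bigl(1+\frac{s^2}{2t}\Bigr)^{t/2}\ge\tp^k\tq^l(1)\Bigl(1+\frac{s^2}{2N}\Bigr)^{N/2}.
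\]
By (i), $\tp^k\tq^l(1)$ is bounded away from $0$. A large enough $N$ thus gives an integrable majorant independent of $n$ and $y$, and (ii) follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{The prefactor.} We have
\[
\chi=\sigma^{-u_1}(-a)^{n-j_1}\tilde\chi,\qquad \phi=\sigma^{u_2}(-a)^{j_2-n-1}\tilde\phi,\qquad dz=\sigma\,d\zeta .
\]
Apart from these constants, $\sK(\lambda,\kappa)$, $\sA_\chi(\lambda)$ and $\sB_\phi(\kappa)$ acquire the factors $\sigma^{\kappa-\lambda}$, $\sigma^{-\lambda}(-a)^{-n-1}$ and $\sigma^\kappa(-a)^{n+1}$, which cancel in \eqref{T}. So each term of \eqref{Lker} is $\sigma^{u_2-u_1+1}(-a)^{j_2-j_1-1}$ times the same term with tildes. The expression under the limit in \eqref{limL} therefore equals
\begin{equation}\label{Mn}
M_n(u_1,y_1;u_2,y_2)=(a+a^{-1})\Bigl(\tilde\sT(\tilde\chi,\tilde\phi)-\one_{u_2<u_1}\oint\tilde\chi\tilde\phi\Bigr),
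\end{equation}
and $a+a^{-1}\to2$.

\emph{The first term.} By Lemma \ref{l:lim}(i) and \eqref{cauchy}, $\tilde\chi_-\to(\zeta^{-u_1}E_{y_1})_-$ and $(\zeta^\kappa\tilde P)_-\to(\zeta^\kappa E_0^2)_-$. Using $f_+=f-f_-$ and Lemma \ref{l:lim} again, we get
\begin{align*}
\oint\tilde\chi_-\tilde\phi&=\oint\frac{\zeta^{u_2}\tilde\chi_-}{\tp^{j_2}\tq^{n+1-j_2}}\longrightarrow\int_L\frac{\zeta^{u_2}(\zeta^{-u_1}E_{y_1})_-}{E_{y_2}},\\
\tilde\sK(\lambda,\kappa)&=\oint\frac{(\zeta^\kappa\tilde P)_-}{\zeta^{\lambda+1}\tp^n\tq^{n+1}}\longrightarrow\mathcal K(\lambda,\kappa),\\
\tilde\sA_{\tilde\chi}(\lambda)&=\oint\frac{\zeta^{-u_1-\lambda-1}}{\tp^{n+1-j_1}\tq^{j_1+1}}-\oint\frac{\tilde\chi_-}{\zeta^{\lambda+1}\tp^n\tq^{n+1}}\longrightarrow\mathcal A_{u_1,y_1}(\lambda),\\
\tilde\sB_{\tilde\phi}(\kappa)&=\Res_0\bigl(\zeta^{u_2+\kappa}\tp^{n-j_2}\tq^{j_2}\bigr)-\oint\frac{\zeta^{u_2}(\zeta^\kappa\tilde P)_-}{\tp^{j_2}\tq^{n+1-j_2}}\longrightarrow\mathcal B_{u_2,y_2}(\kappa).
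\end{align*}
By \eqref{finite}, $\tilde\sT$ involves only the indices $-\rho\le\kappa,\lambda<\max(0,-u_2)$, a range independent of $n$. By Lemma \ref{l:res}, the matrix to be inverted has an invertible limit. Hence $2\tilde\sT(\tilde\chi,\tilde\phi)$ converges to the sum of the last two terms of \eqref{tac}, uniformly for bounded $y_1,y_2$.

\emph{The second term.} Let $m=u_1-u_2\ge1$, so that $\tilde\chi\tilde\phi=\zeta^{-m}\tp^{j_1-j_2-1}\tq^{j_2-j_1-1}$. There are three cases.
\begin{itemize}
\item If $j_1>j_2$, the integral vanishes by (out).
\item If $j_1<j_2$, it is the residue at $0$. By Lemma \ref{l:lim}(i) with $\alpha=0$, this is $2^{m-1}(y_2-y_1)^{m-1}/(m-1)!+o(1)$.
\item If $j_1=j_2$, it is minus the residue at $\sqrt t/a$, namely $(a/\sqrt t)^{m-1}/(1+a^{-2})$. This tends to $\frac12\one_{m=1}$.
\end{itemize}
For fixed $y_1,y_2$ and large $t$, $j_2-j_1$ has the sign of $y_2-y_1$. So $2\oint\tilde\chi\tilde\phi\to2^m\BH^m(y_2-y_1)$, which completes the proof of \eqref{limL}. The argument also shows that on each compact subset of $(\BZ\times\BR)^2$ the kernels $M_n$ are uniformly bounded for large $n$.

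\emph{Weak convergence.} Give $\BZ\times\BR$ the product of counting and Lebesgue measure. Let $f$ be continuous with compact support on $(\BZ\times\BR)^k$, and let $S_n(f)$ be the sum of $f$ over ordered $k$-tuples of distinct rescaled particles. The kernel $M_n$ is a conjugate of $\sqrt t\,\BL_{n,\rho}$, and each lattice site corresponds to a $y$-interval of length $1/\sqrt t$. So for large $n$, Theorem \ref{t:det} gives
\[
\mathbb E\,S_n(f)=\int f_n(x_1,\dots,x_k)\det\bigl(M_n(x_r;x_s)\bigr)_{r,s=1}^k\,dx_1\cdots dx_k,
\]
where $f_n$ is $f$ with each $y$ replaced by $[y\sqrt t]/\sqrt t$. By bounded convergence, this tends to $\int f\det(\Ktac(x_r;x_s))$.

In particular, each moment of the number of particles in a compact set is bounded in $n$. So the processes are tight and the $S_n(f)$ are uniformly integrable. Every weak limit point therefore has the correlation functions $\det(\Ktac(x_r;x_s))$. On a compact set these are at most $C^kk^{k/2}$, by Hadamard's inequality. Hence, for bounded $h$ with compact support, the expansion
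\[
\mathbb E\prod_x(1-h(x))=\sum_{k\ge0}\frac{(-1)^k}{k!}\int\prod_{r=1}^kh(x_r)\,\det\bigl(\Ktac(x_r;x_s)\bigr)_{r,s=1}^k\,dx_1\cdots dx_k
\]
converges absolutely. It determines the Laplace functional, so the limit point is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:K}]
Exchange the indices $1$ and $2$ in \eqref{limK}. Since $\chi^*=\sigma^{-u_1-1}(-a)^{n+1-j_1}\tilde\chi^*$, the expression under the limit becomes
\[
2\tilde\sT(\tilde\chi^*,\tilde\phi)-2\cdot\one_{j_1<j_2}\Res_0\bigl(\zeta^{u_2-u_1-1}(\tq/\tp)^{j_2-j_1}\bigr).
\]
The function $\tilde\chi^*$ is $\tilde\chi$ with $u_1$ replaced by $u_1+1$ and the exponents of $\tp$ and $\tq$ raised by one. The latter change does not affect Lemma \ref{l:lim}, so the limit is $\Ktac(u_1+1,y_1;u_2,y_2)$, now with $\BH^1(0)=0$. Thinning multiplies the kernel by $2/\sqrt t$ and rescaling multiplies it by $\sqrt t$. Weak convergence follows as before.
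\end{proof}

\section{Proof of the formula for the inverse Kasteleyn matrix}\label{s:inv}

We prove Theorem \ref{t:inv}. Fix a white square $w(v,i)$ of the region and let $\psi=\theta\,\psi_{v,i}$ with $\theta\in\{0,1\}$. The case $\theta=0$ will give the invertibility of $I-\sK$, and $\theta=1$ the formula. Since $0\le i\le n$, the function $\psi$ is a Laurent polynomial with exponents between $-v$ and $n-v$.

Let $c$ be any sequence with $(I-\sK)c=\sA_\psi$, and put $Q=\sum_{\kappa=-\rho}^{n-\rho}c_\kappa z^\kappa$. Writing $(PQ)_+=PQ-(PQ)_-$, we find
\begin{equation}\label{orth}
\oint\frac{(PQ)_+-\psi_+}{z^{\lambda+1}P}=c_\lambda-(\sK c)_\lambda-\sA_\psi(\lambda)=0\qquad(-\rho\le\lambda\le n-\rho).
\end{equation}
For all $(u,j)\in\BZ^2$ define
\[
g(u,j)=\oint F_u\,\phi_{u,j},\qquad
F_u=\begin{cases}(PQ)_++\psi_-&\text{if }u\ge v,\\ (PQ)_+-\psi_+&\text{if }u<v.\end{cases}
\]
We claim that the restriction of $g$ to the region satisfies
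\begin{equation}\label{claim}
gD=\theta\,\delta_{w(v,i)}.
\end{equation}

\subsection*{The boundary}

By \eqref{domain}, the black squares that lie outside the region and are adjacent to one of its white squares form three segments. We show that $g$ vanishes on each.

\medskip\noindent(a) \emph{$j=n+1$ and $0\le u\le n$.} Here $\phi_{u,j}=z^up^{-n-1}$. The function $z^uF_u$ is a polynomial, because $u\ge0$ and because $\psi_-$ occurs only when $u\ge v$. So $g=0$ by (in).

\medskip\noindent(b) \emph{$j=0$ and $\rho\le u\le n$.} For every $u\le n$, the function $\phi_{u,0}=z^uq^{-n-1}$ is regular at $-1/a$ and is $O(z^{-1})$. So (out) gives $\oint f_-\phi_{u,0}=0$ for every principal part $f_-$. It also gives $\oint\psi\phi_{u,0}=0$ when $u<v$, since $\psi\phi_{u,0}=O(z^{u-v-1})$. As $F_u=PQ+(\psi-PQ)_--\one_{u<v}\psi$, we are left with
\begin{equation}\label{bottom}
g(u,0)=\oint z^up^nQ\qquad(u\le n).
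\end{equation}
For $u\ge\rho$ the integrand is a polynomial, so $g=0$.

\medskip\noindent(c) \emph{$u=\rho-n-1$ and $0\le j\le n$.} Here $u<v$, and $\phi_{u,j}=z^{\rho-n-1}p^{n-j}q^j/P$ is a linear combination of the functions $1/(z^{\lambda+1}P)$ with $-\rho\le\lambda\le n-\rho$. So $g=0$ by \eqref{orth}.

\subsection*{The interior}

By (a)--(c), we may keep all four terms of \eqref{D} at every white square of the region. The identities
\begin{equation}\label{lin}
p-aq=1+a^2,\qquad ap+q=(1+a^2)z
\end{equation}
give
\[
\phi_{u,j}-a\,\phi_{u,j+1}=a\,\phi_{u-1,j}+\phi_{u-1,j+1}=\frac{1+a^2}{pq\,\psi_{u,j}}.
\]
Since $F_u-F_{u-1}=\delta_{uv}\psi$, we obtain
\[
(gD)(w(u,j))=\oint(F_u-F_{u-1})\frac{1+a^2}{pq\,\psi_{u,j}}
=\theta\,\delta_{uv}\oint\Bigl(\frac qp\Bigr)^{j-i}\frac{1+a^2}{pq}=\theta\,\delta_{uv}\delta_{ij}.
\]
The last step holds because $(1+a^2)/(pq)$ is the logarithmic derivative of $q/p$, which winds once around $0$ along the contour. This proves \eqref{claim}.

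\subsection*{Conclusion}

Suppose that $(I-\sK)c=0$, and take $\theta=0$. Since $D$ is invertible, \eqref{claim} shows that $g$ vanishes on the region, in particular at $b(u,0)$ for $0\le u<\rho$. By \eqref{bottom}, the coefficients of $z^{-1},\dots,z^{-\rho}$ in $p^nQ$ vanish. So $p^nQ$, and hence $Q$, is regular at $0$. Thus $c_\kappa=0$ for $\kappa<0$, and $c=\sK c=0$ by \eqref{finite}. Therefore $I-\sK$ is invertible.

Now take $\theta=1$ and $c=(I-\sK)^{-1}\sA_\psi$. By \eqref{claim}, $g$ is the row $w(v,i)$ of $D^{-1}$. By its definition,
\[
g(u,j)=\oint\psi_-\phi_{u,j}+\sum_{\kappa=-\rho}^{n-\rho}c_\kappa\sB_{\phi_{u,j}}(\kappa)-\one_{u<v}\oint\psi\phi_{u,j}.
\]
In the region $u\ge\rho-n$, so $\sB_{\phi_{u,j}}(\kappa)=0$ for $\kappa>n-\rho$ by \eqref{finite}. This gives \eqref{Dinv}. \qed

\section{Proof of the formulas for the $\BL$- and $\BK$-kernels}\label{s:ker}

We prove Theorem \ref{t:det}. A particle of either kind at a given black square corresponds to a choice between two dominos. Sum the formula of Theorem \ref{t:KK} over these choices. Since a determinant is linear in each row, both processes are determinantal.

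The $\BL$-particles have the kernel
\[
D^{-1}(w(u_1,j_1),b_2)-a\,D^{-1}(w(u_1,j_1-1),b_2).
\]
Formula \eqref{Dinv} is linear in $\psi_{v,i}$, and $\psi_{u_1,j_1}-a\psi_{u_1,j_1-1}=(1+a^2)\chi$ by \eqref{lin}. This gives \eqref{Lker}.

The $\BK$-particles have the kernel
\[
D^{-1}(w(u_1,j_1),b_2)-a\,D^{-1}(w(u_1+1,j_1),b_2).
\]
The integral $\oint\psi_{v,i}\phi_{u,j}=\oint z^{u-v}p^{i-j}q^{j-i-1}$ vanishes by (in) if $u\ge v$ and $i<j$, and by (out) if $u<v$ and $i\ge j$. So $\one_{u<v}$ may be replaced by $\one_{i<j}$ in \eqref{Dinv}. Since $\psi_{u_1,j_1}-a\psi_{u_1+1,j_1}=\chi^*$, we obtain the right-hand side of \eqref{Kker}. Transposing a kernel does not change the process, so the proof is complete. \qed

\end{document}
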